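\documentclass[amsmath,amssymb,pra,twocolumn,floatfix]{revtex4-1}

\begin{document}

\title{Sharp limits on directional spontaneous emission of an atom in front of a flat surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how directional the spontaneous emission of an atom in front of a flat surface can be. The surface may be any passive layered structure that is isotropic in its plane, and the atom may have degenerate levels and transitions of any multipole order. We study the asymmetry $\zeta$ between the total rates of emission toward two opposite sides. For an electric dipole in front of an uncoated transparent dielectric, we prove that $|\zeta|<2/\pi$ for every refractive index, distance, and polarization. For a general surface the bound is $2\sqrt2/\pi$. Neither constant can be lowered. We find the supremum of $|\zeta|$ for each internal state of the atom and show that transparent dielectric multilayers approach it at short distances. At large distances, the best asymmetry that such multilayers allow falls as the power $-3/2$ of the distance, with a coefficient that we calculate. For transitions of multipole order at most $L$, we show that the azimuthal emission patterns and their limits are exactly the normalized nonnegative trigonometric polynomials of degree at most $2L$. This gives the sharp bound on $\zeta$ in every order, for example $2\sqrt{22}/(3\pi)$ for quadrupoles.
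\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A nearby interface changes both the lifetime of an excited atom and the angular distribution of its radiation. These effects have been measured and calculated for more than fifty years \cite{Drexhage,Lukosz,Wylie,NanoOptics}. More recently, it was found that a rotating dipole emits unequally in opposite directions along a surface or a waveguide \cite{Rodriguez13,Mueller,Xi,Neugebauer,Mitsch}, owing to spin-orbit coupling of light \cite{Bliokh}.

Le Kien and Rauschenbeutel \cite{LeKien} gave a quantum theory of this effect for a two-level atom in front of a transparent dielectric half-space. They expressed the asymmetry $\zeta$ between the emission rates toward two opposite sides as a ratio of integrals and evaluated it for a circular dipole near silica. They showed that the rate difference decays with distance for evanescent modes, while for radiation modes it oscillates and vanishes at the interface. The associated lateral force has been calculated for layered and absorbing surfaces \cite{Rodriguez15,Weernink}. Directional emission has also been studied for combined electric and magnetic dipoles \cite{Picardi} and for higher multipoles \cite{Vazquez}.

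It is known from these works that emission into one mode can be canceled in one direction. A flat surface, however, has modes with every azimuth and a continuum of wave numbers, so this cancellation does not tell us what fraction of the photons can be sent to one side. The closest result of which we are aware is due to Mueller and Capasso \cite{Mueller}. Their unidirectional dipole sends $92.4\%$ of the surface-plasmon power into one half-plane, with the other decay channels not counted. We know of no earlier determination of the optimum over emitters and surfaces.

Here we find this optimum with all decay channels included. For an electric dipole, the supremum of the fraction emitted to one side is $1/2+1/\pi\simeq81.8\%$ in the geometry of Ref.~\cite{LeKien} and $1/2+\sqrt2/\pi\simeq95.0\%$ for general surfaces. We also find the optimum for each state of a multilevel atom, its decay with distance for transparent multilayers, and the set of all emission patterns in each multipole order. The extremal problems for trigonometric polynomials that arise are classical \cite{Fejer,Slepian} and are familiar from microphone design \cite{Elko}. Our task is to reduce the emission problem to them and to decide which surfaces can reach their solutions.

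Section~\ref{sec:model} defines the model. In Sec.~\ref{sec:asymmetry} we derive the bounds and prove that they are sharp. Section~\ref{sec:examples} contains examples, and Sec.~\ref{sec:summary} summarizes the results. The properties of multilayers that we need are proved in two appendices.

\section{Model description}
\label{sec:model}

We use the coordinates of Ref.~\cite{LeKien}. A passive linear structure fills the region $x<0$, and the atom is at rest in vacuum at $(x_a,0,0)$. The transition has frequency $\omega_0$ and vacuum wave number $k_0$, and we put $h=k_0x_a>0$. We assume zero temperature and weak coupling.

The in-plane wave vector is $\mathbf K=k_0\kappa\hat{\mathbf K}$, where $\hat{\mathbf K}=\hat{\mathbf y}\cos\phi+\hat{\mathbf z}\sin\phi$. The normal component of the wave vector in vacuum is $\pm k_0\beta$. For radiation modes, $\kappa<1$ and $\beta=\sqrt{1-\kappa^2}$. For evanescent modes, $\kappa>1$ and $\beta=i\xi$ with $\xi=\sqrt{\kappa^2-1}$. The polarization vectors are
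\begin{equation}
\mathbf e_{s\pm}=\mathbf s=\hat{\mathbf K}\times\hat{\mathbf x},\qquad
\mathbf e_{p\pm}=\kappa\hat{\mathbf x}\mp\beta\hat{\mathbf K}.
\end{equation}

The structure is described by reflection coefficients $r_s(\kappa)$ and $r_p(\kappa)$ that do not depend on $\phi$. Passivity means that
\begin{equation}\label{passive}
|r_q|\le1\quad(\kappa<1),\qquad \mathrm{Im}\,r_q\ge0\quad(\kappa>1)
\end{equation}
for $q=s,p$. Lossless structures are understood as limits of weakly absorbing ones, so that a guided mode contributes a positive delta function to $\mathrm{Im}\,r_q$. By a \emph{transparent multilayer} we mean finitely many homogeneous layers on a homogeneous substrate, all isotropic and nonmagnetic, with real refractive indices $n\ge1$.

Let $\mathbf j(\mathbf r)$ be the matrix element of the current density for the downward transition. The golden-rule rate is \cite{Wylie,NanoOptics}
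\begin{equation}\label{golden}
\gamma=\frac{2\mu_0}{\hbar}\iint \mathbf j^*(\mathbf r)\cdot\mathrm{Im}\,\mathbf G(\mathbf r,\mathbf r')\cdot\mathbf j(\mathbf r')\,d\mathbf r\,d\mathbf r',
\end{equation}
where $\mathrm{Im}\,\mathbf G=(\mathbf G-\mathbf G^\dagger)/2i$. The Green tensor $\mathbf G$ is the sum of the free-space tensor and the reflected part \cite{Sipe}
\begin{equation}\label{green}
\begin{split}
\mathbf G_{\mathrm{refl}}&=\frac{ik_0}{8\pi^2}\int_0^\infty\frac{\kappa\,d\kappa}{\beta}\int_0^{2\pi}d\phi
\sum_q r_q\,\mathbf e_{q+}\mathbf e_{q-}\\
&\quad\times e^{i\mathbf K\cdot(\mathbf r-\mathbf r')+i\beta k_0(x+x')}.
\end{split}
\end{equation}
We denote the free-space rate by $\gamma_0$ and introduce the amplitudes
\begin{equation}\label{amplitudes}
f_{q\pm}=\sqrt{\frac{\mu_0k_0}{3\pi\hbar\gamma_0}}\int\mathbf e_{q\pm}\cdot\mathbf j(\mathbf r)\,e^{-i\mathbf K\cdot\mathbf r\mp i\beta k_0x}\,d\mathbf r .
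\end{equation}
Then
\begin{equation}
\gamma=\gamma_0\int_0^\infty\kappa\,d\kappa\int_0^{2\pi}F(\kappa,\phi)\,d\phi ,
\end{equation}
where $F$ is the density of the rate at which the in-plane momentum $\hbar\mathbf K$ is given to the field and the structure.

The free-space tensor contributes $(3/8\pi\beta)\sum_{q,\pm}|f_{q\pm}|^2$ to $F$ for $\kappa<1$ and nothing for $\kappa>1$. The tensor \eqref{green} contributes $(3/4\pi)\,\mathrm{Re}\sum_q r_q\tilde f_qf_{q-}/\beta$, where $\tilde f_q=f_{q+}^*$ for $\kappa<1$ and $\tilde f_q=f_{q-}^*$ for $\kappa>1$. Adding these terms, we get
\begin{equation}\label{Frad}
F=\frac{3}{8\pi\beta}\sum_q\big[|f_{q+}+r_qf_{q-}|^2+(1-|r_q|^2)|f_{q-}|^2\big]
\end{equation}
for radiation modes and
\begin{equation}\label{Fevan}
F=\frac{3}{4\pi\xi}\sum_q|f_{q-}|^2\,\mathrm{Im}\,r_q
\end{equation}
for evanescent modes. By Eq.~\eqref{passive}, every term is nonnegative. For an atom with degenerate levels, we sum over the final sublevels and average over the initial mixture.

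We define the azimuthal pattern and the asymmetry by
\begin{align}
P(\phi)&=\frac{\gamma_0}{\gamma}\int_0^\infty F(\kappa,\phi)\,\kappa\,d\kappa,\\
\zeta&=\int_0^\pi P\,d\phi-\int_\pi^{2\pi}P\,d\phi .
\end{align}
The fraction of decays with $K_z>0$ is $(1+\zeta)/2$. For a dipole in front of a dielectric half-space, $F$ and $\zeta$ coincide with the quantities of Ref.~\cite{LeKien}.

\section{Asymmetry of spontaneous emission}
\label{sec:asymmetry}

\subsection{Spontaneous emission of a dipole in front of a passive surface}
\label{subsec:dipole}

For an electric dipole transition with unit polarization vector $\mathbf u=\mathbf d_{eg}/d_{eg}$, we have $f_{q\pm}=(\mathbf e_{q\pm}\cdot\mathbf u^*)e^{\mp i\beta h}$ up to a common phase. With $u_K=\mathbf u\cdot\hat{\mathbf K}$, $u_s=\mathbf u\cdot\mathbf s$, and $R_q=r_qe^{2i\beta h}$, Eqs.~\eqref{Frad} and \eqref{Fevan} both become
\begin{equation}\label{Fdipole}
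F=\frac{3}{4\pi}\big[a|u_x|^2+b_p|u_K|^2+b_s|u_s|^2+2c\,\mathrm{Im}(u_x^*u_K)\big],
\end{equation}
where
\begin{equation}\label{abc}
\begin{aligned}
a&=\kappa^2\,\mathrm{Re}\frac{1+R_p}{\beta},& b_p&=\mathrm{Re}[\beta(1-R_p)],\\
b_s&=\mathrm{Re}\frac{1+R_s}{\beta},& c&=\kappa\,\mathrm{Im}\,R_p .
\end{aligned}
\end{equation}
The reflected parts of these coefficients appear also in Ref.~\cite{Weernink}.

Let $A$, $B_p$, $B_s$, and $C$ be the integrals of $a$, $b_p$, $b_s$, and $c$ with the measure $\kappa\,d\kappa$, and let $B=B_p+B_s$. Let $\rho_{ij}$ be the average of $u_i^*u_j$ over the decay channels, weighted by their free-space rates. The matrix $\rho$ is positive semidefinite and has unit trace. Integration of Eq.~\eqref{Fdipole} gives
\begin{align}
\frac{\gamma}{\gamma_0}&=\frac34\big[2A\rho_{xx}+B(1-\rho_{xx})\big],\label{gammadipole}\\
\zeta&=\frac{8}{\pi}\,\frac{C\,\mathrm{Im}\,\rho_{xz}}{2A\rho_{xx}+B(1-\rho_{xx})}.\label{zetadipole}
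\end{align}

If $\mathrm{Im}\,\rho_{xz}=0$, then $\zeta=0$. Otherwise $0<\rho_{xx}<1$, and we define
\begin{equation}\label{chi}
\chi=\frac{|\mathrm{Im}\,\rho_{xz}|}{\sqrt{\rho_{xx}(1-\rho_{xx})}} .
\end{equation}
We have $\chi\le1$ because $|\rho_{xz}|^2\le\rho_{xx}\rho_{zz}$. The inequality between the arithmetic and geometric means, applied to the denominator of Eq.~\eqref{zetadipole}, yields
\begin{equation}\label{fixedsurface}
|\zeta|\le\frac{2\sqrt2}{\pi}\,\chi\,\frac{|C|}{\sqrt{AB}} .
\end{equation}
For a given surface and distance, the best dipole is therefore $\mathbf u\propto\sqrt B\,\hat{\mathbf x}\pm i\sqrt{2A}\,\hat{\mathbf z}$, which has $\chi=1$ and gives equality.

The coefficients $a$, $b_p$, and $b_s$ are nonnegative. Moreover, $ab_p-c^2$ equals $\kappa^2(1-|r_p|^2)$ for $\kappa<1$ and zero for $\kappa>1$. The Cauchy--Schwarz inequality then gives $C^2\le AB_p$. We conclude that
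\begin{equation}\label{dipolebound}
|\zeta|\le\frac{2\sqrt2}{\pi}\,\chi\,\sqrt{\frac{B_p}{B_p+B_s}}\le\frac{2\sqrt2}{\pi}\,\chi
\end{equation}
for every passive surface, distance, and atomic state.

\subsection{Spontaneous emission of a dipole in front of an uncoated dielectric}
\label{subsec:uncoated}

For a half-space with real index $n>1$, we have
\begin{equation}
r_s=\frac{\beta-\eta}{\beta+\eta},\qquad r_p=\frac{n^2\beta-\eta}{n^2\beta+\eta},
\end{equation}
where $\eta=\sqrt{n^2-\kappa^2}$. We show that $b_p\le b_s$ for all $\kappa$ and $h$.

For $\kappa>n$, both coefficients vanish. For $1<\kappa<n$, we have $\mathrm{Im}\,r_s=2\xi\eta/(n^2-1)$ and
\begin{equation}\label{ratio}
\frac{b_p}{b_s}=\frac{\xi^2\,\mathrm{Im}\,r_p}{\mathrm{Im}\,r_s}=\frac{n^2\xi^2}{(n^2+1)\xi^2+1}<1 .
\end{equation}
For $\kappa<1$, we use the factorization
\begin{equation}
N\equiv n^2\beta+\eta=(\beta+\eta)(\beta\eta+\kappa^2).
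\end{equation}
It gives $r_s=-1+2\beta(\beta\eta+\kappa^2)/N$. Since $r_p=1-2\eta/N$, we find $r_s+\beta^2r_p=-\kappa^2(1-2\beta/N)$ and hence
\begin{equation}
b_s-b_p=\frac{\kappa^2}{\beta}\Big[1-\Big(1-\frac{2\beta}{N}\Big)\cos2\beta h\Big].
\end{equation}
This is positive for $0<\kappa<1$ because $0<2\beta<N$. Thus $B_p<B_s$, and Eq.~\eqref{dipolebound} gives
\begin{equation}\label{barebound}
|\zeta|<\frac2\pi\,\chi\le\frac2\pi .
\end{equation}
The comparison holds at each $\kappa$, so the same bound applies separately to the asymmetries $\zeta_{\mathrm{evan}}$ and $\zeta_{\mathrm{rad}}$ of Ref.~\cite{LeKien}.

To see that $2/\pi$ cannot be lowered, we let $h\to0$ and then $n\to\infty$. The radiation modes contribute bounded amounts to $A$, $B_p$, $B_s$, and $C$. The evanescent part of $B_s$ is $\int\mathrm{Im}\,r_s\,d\xi=\frac23\sqrt{n^2-1}$. After rescaling $\xi$ by $\sqrt{n^2-1}$, Eq.~\eqref{ratio} and dominated convergence give $B_p/B_s\to1$. The evanescent parts also satisfy $B_p\le C\le A$ and $A-B_p=\int\mathrm{Im}\,r_p\,d\xi\le2$, since $\mathrm{Im}\,r_p\le\min(1,\xi^{-2})$. All four integrals are therefore asymptotic to $2n/3$. For the circular dipole $\mathbf u=(\hat{\mathbf x}+i\hat{\mathbf z})/\sqrt2$, Eq.~\eqref{zetadipole} gives $\zeta\to2/\pi$.

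\subsection{Spontaneous emission of a dipole in front of a transparent multilayer}
\label{subsec:multilayer}

To approach the last bound in Eq.~\eqref{dipolebound}, a surface must make the $s$ modes negligible, and all the $p$ modes that contribute must have nearly the same polarization ellipse at the atom. We now show that transparent multilayers can do both.

A multilayer may have many guided modes and narrow resonances. We control them all at once by moving the integration path. Let $\mathcal Q$ be the quadrant $\mathrm{Re}\,\beta>0$, $\mathrm{Im}\,\beta>0$, where we take $\kappa=\sqrt{1-\beta^2}$ with $\mathrm{Re}\,\kappa>0$. Appendix~\ref{app:complex} shows that, for every transparent multilayer and every polynomial $\Pi(\kappa,\beta)$,
\begin{equation}\label{contour}
\int_0^\infty\frac{\kappa\,d\kappa}{\beta}\,\Pi\,r_qe^{2i\beta h}
=-ie^{2ih}\int_0^\infty\Pi\,r_q\,e^{-2hv}\,dv .
\end{equation}
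On the right-hand side, $\beta=1+iv$ and
\begin{equation}\label{rbound}
|r_q|\le1+2v .
\end{equation}
For a point dipole or multipole, the reflected part of $\int F\kappa\,d\kappa$ is the real part of a sum of such integrals.

We call a pair of functions $(r_s,r_p)$ \emph{attainable} if it is the pointwise limit in $\mathcal Q$ of the reflection coefficients of a sequence of transparent multilayers. The bound \eqref{rbound} does not depend on the multilayer. By dominated convergence, the integrals $\int F\kappa\,d\kappa$ for such a sequence converge at each $h>0$, uniformly in $\phi$. If the limiting pair is bounded and continuous on the half-strip $0\le\mathrm{Re}\,\beta\le1$, $\mathrm{Im}\,\beta\ge0$, we can move the path back. The limiting rates are then obtained by inserting the pair into Eqs.~\eqref{Frad} and \eqref{Fevan}.

Appendix~\ref{app:construction} shows that, for every $\nu>0$, the pair
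\begin{equation}\label{ladderpair}
r_s=-1,\qquad r_p=\frac{\beta-i\nu\kappa}{\beta+i\nu\kappa}
\end{equation}
is attainable. It is bounded and continuous on the half-strip. Both coefficients are real for $\kappa>1$, so only radiation modes contribute, and the rates are continuous at $h=0$. There, Eq.~\eqref{abc} gives
\begin{equation}
a=\frac{2\kappa^2\beta}{\beta^2+\nu^2\kappa^2},\quad b_p=\nu^2a,\quad b_s=0,\quad c=-\nu a,
\end{equation}
and consequently
\begin{equation}\label{ladderzeta}
\zeta=-\frac8\pi\,\frac{\nu\,\mathrm{Im}\,\rho_{xz}}{2\rho_{xx}+\nu^2(1-\rho_{xx})}.
\end{equation}
The choice $\nu^2=2\rho_{xx}/(1-\rho_{xx})$ gives equality throughout Eq.~\eqref{dipolebound}.

Let $\zeta_*(h,\rho)$ be the supremum of $|\zeta|$ over all transparent multilayers. We have proved that
\begin{equation}\label{short}
\lim_{h\to0}\zeta_*(h,\rho)=\frac{2\sqrt2}{\pi}\,\chi .
\end{equation}
Thus, the bound \eqref{dipolebound} is sharp for each atomic state separately. For the limiting surface \eqref{ladderpair}, the largest possible asymmetry is carried entirely by radiation modes at $h=0$. For an uncoated dielectric, these modes have no asymmetry at $h=0$ \cite{LeKien}.

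We turn to large distances. Equations \eqref{contour} and \eqref{rbound} give $\gamma/\gamma_0=1+O(h^{-1})$, uniformly over all transparent multilayers. They also give
\begin{equation}\label{Ccontour}
C=\mathrm{Im}\Big[-ie^{2ih}\int_0^\infty\kappa\beta\,r_p\,e^{-2hv}\,dv\Big],
\end{equation}
where $\kappa\beta=e^{-i\pi/4}\sqrt{2v}\,(1+iv/2)^{1/2}(1+iv)$. Since $\int_0^\infty\sqrt{2v}\,e^{-2hv}dv=\sqrt\pi/(4h^{3/2})$, we obtain the uniform estimate
\begin{equation}\label{Cbound}
|C|\le\frac{\sqrt\pi}{4h^{3/2}}\big[1+O(h^{-1})\big].
\end{equation}

According to Appendix~\ref{app:construction}, for every real constant $X$ there is an attainable pair with $r_p=(\beta-iX)/(\beta+iX)$. On the path, this function differs by at most $2v$ from the phase factor $(1-iX)/(1+iX)$. Such factors are dense on the unit circle, so we can choose $X$ to cancel the phase of the leading term in Eq.~\eqref{Ccontour} as accurately as we wish. Hence Eq.~\eqref{Cbound} is sharp to leading order. Using Eqs.~\eqref{gammadipole} and \eqref{zetadipole}, we find
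\begin{equation}\label{long}
\zeta_*(h,\rho)=\frac{3\,|\mathrm{Im}\,\rho_{xz}|}{2\sqrt\pi\,h^{3/2}}\big[1+O(h^{-1})\big]
\end{equation}
as $h\to\infty$. This decay persists even though the multilayer may be redesigned for each distance.

\subsection{Spontaneous emission of a multipole}
\label{subsec:multipole}

We say that a transition has order at most $L$ if its current is a combination of electric and magnetic point multipoles of ranks $l\le L$. Such a current has angular momenta $|m|\le L$ about the $x$ axis. Changing $\phi$ in Eq.~\eqref{amplitudes} is equivalent to rotating the current about this axis, so
\begin{equation}
f_{q\pm}(\kappa,\phi)=\sum_{m=-L}^Lf_{q\pm}^{(m)}(\kappa)\,e^{im\phi}.
\end{equation}
It follows from Eqs.~\eqref{Frad} and \eqref{Fevan} that $F$, and hence $P$, is a nonnegative trigonometric polynomial in $\phi$ of degree at most $2L$.

The Fej\'er--Riesz theorem \cite{Fejer} states that a nonnegative trigonometric polynomial of degree $d$ is the squared modulus of a polynomial of degree $d$ in $e^{i\phi}$. Therefore,
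\begin{equation}\label{patterns}
P(\phi)=\frac1{2\pi}\Big|\sum_{m=-L}^Lg_me^{im(\phi-\pi/2)}\Big|^2,\quad\sum_m|g_m|^2=1 .
\end{equation}
Integration gives $\zeta=\sum_{mm'}g_m^*\Lambda_{mm'}g_{m'}$, where $\Lambda_{mm}=0$ and
\begin{equation}
\Lambda_{mm'}=\frac2\pi\,\frac{\sin[\pi(m-m')/2]}{m-m'}\qquad(m\ne m').
\end{equation}
The replacement $g_m\to(-1)^mg_m$ reverses the sign of $\zeta$. Thus,
\begin{equation}\label{multipolebound}
|\zeta|\le\zeta_L,
\end{equation}
where $\zeta_L$ is the largest eigenvalue of $\Lambda$. The number $(1+\zeta_L)/2$ is Slepian's largest concentration eigenvalue for sequences of length $2L+1$ and half-bandwidth $1/4$ \cite{Slepian}. We have $\zeta_L<1$ because a nonzero trigonometric polynomial cannot vanish on a half-circle.

We now prove the converse. Every pattern \eqref{patterns} can be approached by a pure electric $2^L$-pole in front of a dielectric with a single antireflection layer. We take a substrate of index $n^2$ covered by a quarter-wave layer of index $n$. For $n\to\infty$, Appendix~\ref{app:construction} gives
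\begin{equation}\label{ARpair}
r_s=r_p=\frac{\beta-1}{\beta+1}.
\end{equation}
This pair is bounded and continuous on the half-strip, and $\mathrm{Im}\,r_q=2\xi/\kappa^2$ for $\kappa>1$.

An electric $2^L$-pole moment is a symmetric traceless tensor of rank $L$ or, equivalently, a homogeneous harmonic polynomial $H(\mathbf q)$ of degree $L$. The Fourier transform of its current about the position of the atom is proportional to $\nabla H(\mathbf q)$. For evanescent modes, up to a constant factor,
\begin{equation}
f_{q-}=e^{-\xi h}\,\mathbf e_{q-}\cdot\nabla H(\kappa\hat{\mathbf K}-i\xi\hat{\mathbf x}).
\end{equation}
We put $\mathbf w(\phi)=\hat{\mathbf K}-i\hat{\mathbf x}$. The argument of $\nabla H$ is $\kappa\mathbf w+O(\kappa^{-1})$, and $\mathbf e_{p-}=i\kappa\mathbf w+O(\kappa^{-1})$. Euler's relation $\mathbf w\cdot\nabla H(\mathbf w)=LH(\mathbf w)$ then yields
\begin{equation}
\begin{split}
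f_{p-}&=e^{-\xi h}\big[iL\kappa^LH(\mathbf w)+O(\kappa^{L-2})\big],\\
f_{s-}&=e^{-\xi h}\,O(\kappa^{L-1}).
\end{split}
\end{equation}
With $I_j=\int_1^\infty\kappa^je^{-2\xi h}d\kappa$, Eq.~\eqref{Fevan} gives
\begin{equation}
\int_0^\infty F\kappa\,d\kappa\propto|H(\mathbf w)|^2I_{2L-1}+O(I_{2L-3})+O(1),
\end{equation}
where the last term comes from the radiation modes. As $h\to0$, $I_{2L-1}$ grows as $h^{-2L}$ and $I_{2L-3}/I_{2L-1}\to0$. Hence $P(\phi)$ tends uniformly to $|H(\mathbf w(\phi))|^2$, normalized to unit integral.

It remains to choose $H$. Following Whittaker's representation of harmonic functions \cite{Whittaker}, we define
\begin{equation}
H_m(\mathbf q)=\frac1{2\pi}\int_0^{2\pi}e^{im\phi'}\,[\mathbf w^*(\phi')\cdot\mathbf q]^L\,d\phi' .
\end{equation}
These polynomials are harmonic because $\mathbf w^*\cdot\mathbf w^*=0$. From $\mathbf w^*(\phi')\cdot\mathbf w(\phi)=1+\cos(\phi-\phi')$ we get
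\begin{equation}
H_m(\mathbf w(\phi))=2^{-L}\binom{2L}{L+m}e^{im\phi}.
\end{equation}
The coefficient is nonzero for $|m|\le L$, so a linear combination of the $H_m$ produces any prescribed $g_m$.

We conclude that the closure of the set of patterns of transitions of order at most $L$ is exactly the set \eqref{patterns}. In particular, the bound \eqref{multipolebound} is sharp for every $L$. Absorption, magnetic response of the surface, and interference between multipoles of ranks up to $L$ do not enlarge this set.

Two further sharp bounds follow from Eq.~\eqref{patterns}:
\begin{equation}\label{further}
2\pi P\le2L+1,\qquad\Big|\int_0^{2\pi}\hat{\mathbf K}P\,d\phi\Big|\le\cos\frac{\pi}{2L+2}.
\end{equation}
The first is the Cauchy--Schwarz inequality. The second is Fej\'er's inequality \cite{Fejer}; its right-hand side is the largest eigenvalue of the matrix $\frac12\delta_{|m-m'|,1}$. The second bound holds also for the normalized pattern at each fixed $\kappa$. The lateral recoil force \cite{Rodriguez15,Weernink} is therefore at most $\hbar\bar K\gamma\cos[\pi/(2L+2)]$ in magnitude, where $\bar K$ is the mean of $|\mathbf K|$ over all decays.

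\section{Examples}
\label{sec:examples}

For $L=1$, the nonzero elements of $\Lambda$ all equal $2/\pi$, and $\zeta_1=2\sqrt2/\pi$. The optimal pattern is $P\propto(1+\sqrt2\sin\phi)^2$. This bound covers combined electric and magnetic dipoles, including the Huygens and Janus sources of Ref.~\cite{Picardi}.

For $L=2$, the matrix $\Lambda$ couples $m=\pm1$ to $m=-2,0,2$ through the block
\begin{equation}
\frac2\pi\begin{pmatrix}1&1&-1/3\\-1/3&1&1\end{pmatrix}.
\end{equation}
Its squared singular values are $(2/\pi)^2(19/9\pm1/3)$, so
\begin{equation}
\zeta_2=\frac{2\sqrt{22}}{3\pi}.
\end{equation}
Table~\ref{tab} collects these values.

\begin{table}[tb]
\caption{Suprema of the asymmetry and of the fraction of all decays directed to one side.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Transition&Surface&$\sup|\zeta|$&Fraction\\ \hline
Electric dipole&Uncoated dielectric&$2/\pi$&$81.8\%$\\
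Order $\le1$&Any passive&$2\sqrt2/\pi$&$95.0\%$\\
Order $\le2$&Any passive&$2\sqrt{22}/(3\pi)$&$99.77\%$
\end{tabular}
\end{ruledtabular}
\end{table}

The circular multipoles of Ref.~\cite{Vazquez} correspond to $H=(q_z+iq_x)^L$. In the limit of Sec.~\ref{subsec:multipole}, they give $P\propto(1+\sin\phi)^{2L}$. For $L=1$, this is the pattern of Ref.~\cite{Mueller}, with $\zeta=8/(3\pi)$. For $L=2$, it gives $\zeta=64/(21\pi)$. The optimal emitters reduce the backward fraction from $7.6\%$ to $5.0\%$ in the first case and from $1.5\%$ to $0.23\%$ in the second.

Le Kien and Rauschenbeutel remarked that competing transitions generally weaken the directionality of a multilevel atom \cite{LeKien}. The factor $\chi$ gives the exact reduction of the optimum. Consider an upper level of angular momentum $J'$, prepared in the sublevel $M'=J'$ along $y$. For decay to $J=J'-1$, the dipole is circular and $\chi=1$. This cycling transition reaches $2\sqrt2/\pi$ on the limiting surface \eqref{ladderpair} with $\nu=\sqrt2$. For decay to $J=J'$, the circular channel has weight $1/(J'+1)$, and the other channel is polarized along $y$. Then $\rho_{xx}=|\mathrm{Im}\,\rho_{xz}|=1/(2J'+2)$ and $\chi=(2J'+1)^{-1/2}$.

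Finally, the decay law \eqref{long} does not extend to all passive surfaces. Consider a lossless half-space close to the perfect-lens condition \cite{Pendry}, with permittivity $-\sqrt2<\epsilon<-1$ and permeability $\mu=(2-\epsilon^2)/\epsilon$. For $\kappa>1$ and $\xi'=\sqrt{\xi^2+\epsilon^2-1}$, we have
\begin{equation}
r_s=\frac{|\mu|\xi+\xi'}{|\mu|\xi-\xi'},\qquad
r_p=\frac{(|\epsilon|\xi+\xi')^2}{(\epsilon^2-1)(\xi^2-1)} .
\end{equation}
Since $|\mu|<1$, $r_s$ has no pole. The only pole of $r_p$ is at $\xi=1$, and its residue diverges as $\epsilon\to-1$, while the radiation terms stay bounded. Hence $C^2/AB\to1$. By Eq.~\eqref{fixedsurface}, the best dipole then approaches $2\sqrt2/\pi$ at any fixed distance.

\section{Summary}
\label{sec:summary}

We have found sharp limits on directional spontaneous emission in front of a flat surface that is isotropic in its plane. For an electric dipole and an uncoated transparent dielectric, emission into $s$ modes keeps the asymmetry below $2/\pi$. For a general passive surface, the supremum is $2\sqrt2\chi/\pi$, where $\chi$ depends only on the atomic transition and state. Transparent multilayers approach this value at short distances, and their best asymmetry decays according to Eq.~\eqref{long} at large distances. For transitions of order at most $L$, Eq.~\eqref{patterns} describes all patterns and their limits. No finite multipole order allows emission to be confined to one side.

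The upper bounds hold for all material parameters within the stated classes. The multilayers that prove sharpness use arbitrarily large refractive indices within macroscopic electrodynamics, and we do not claim that available optical materials come close to the limits. We have not determined the optimum for a prescribed maximum index, or the value of $\zeta_*(h,\rho)$ at intermediate distances.

\appendix

\section{Reflection coefficients for complex wave numbers}
\label{app:complex}

Consider a transparent multilayer with index $n(\tau)$, where $\tau=-k_0x$. Let $U$ be the component along $\mathbf s$ of the electric field for $q=s$ and of the magnetic field for $q=p$. We put $\epsilon_s=1$, $\epsilon_p=n^2$, and $V=-iU'/\epsilon_q$. The functions $U$ and $V$ are continuous, and Maxwell's equations read
\begin{equation}\label{ode}
U'=i\epsilon_qV,\qquad V'=i(n^2-\kappa^2)U/\epsilon_q .
\end{equation}
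For $\beta\in\mathcal Q$, we have $\mathrm{Im}\,\kappa^2<0$. We take the solution proportional to $e^{i\eta\tau}$ in the substrate, with $\eta=\sqrt{n^2-\kappa^2}$ in the first quadrant. It decays as $\tau\to\infty$ and is analytic in $\beta$. Matching it to the vacuum field gives
\begin{equation}\label{rW}
r_q=\frac{\beta-W_q}{\beta+W_q},\qquad W_q=\frac{V(0)}{U(0)} .
\end{equation}

Equation \eqref{ode} implies $[\mathrm{Re}(U^*V)]'=\mathrm{Im}(\kappa^2)|U|^2/\epsilon_q$, so
\begin{equation}
\mathrm{Re}[U^*(0)V(0)]=-\mathrm{Im}(\kappa^2)\int_0^\infty\frac{|U|^2}{\epsilon_q}\,d\tau>0 .
\end{equation}
Thus $\mathrm{Re}\,W_q>0$. It follows that $r_q$ is analytic in $\mathcal Q$ and satisfies
\begin{equation}\label{local}
|r_q|\le1+2|\beta|/\mathrm{Re}\,\beta .
\end{equation}
For $\beta=1+iv$, we have $\mathrm{Re}(\beta+W_q)>1$ and therefore $|2/(\beta+W_q)-1|<1$. Writing
\begin{equation}
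r_q=\beta\Big(\frac{2}{\beta+W_q}-1\Big)+iv,
\end{equation}
we obtain $|r_q|\le|\beta|+v\le1+2v$, which is Eq.~\eqref{rbound}. Related bounds at imaginary frequencies have been used to limit Casimir forces between multilayers \cite{Lambrecht}.

In Eq.~\eqref{contour}, $\kappa\,d\kappa/\beta=-d\beta$, and the original path runs from $\beta=1$ to $0$ and then to $i\infty$. By the usual outgoing-wave prescription, it passes the guided-mode poles and the substrate branch point on the side $\mathrm{Im}\,\kappa<0$ \cite{Chew}, that is, inside $\mathcal Q$. As $\mathrm{Im}\,\beta\to\infty$ with $0\le\mathrm{Re}\,\beta\le1$, the waves decay exponentially across every layer. The coefficients $r_q$ then approach the bounded Fresnel coefficients of the top interface, while $e^{2i\beta h}$ decays exponentially. Cauchy's theorem allows us to move the path to $\beta=1+iv$, which proves Eq.~\eqref{contour}.

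\section{Construction of the multilayers}
\label{app:construction}

We define $X_s$ and $X_p$ by $iX_s=1/W_s$ and $iX_p=W_p$. A bare substrate has $iX_q=z_q$, where $z_s=1/\eta$ and $z_p=\eta/n^2$. By Eq.~\eqref{ode}, adding a layer of index $n$ and thickness $\delta/k_0$ maps $X_q$ to $(M_{11}X_q+M_{12})/(M_{21}X_q+M_{22})$, where
\begin{equation}\label{layer}
M=\begin{pmatrix}\cos\eta\delta&-z_q\sin\eta\delta\\ z_q^{-1}\sin\eta\delta&\cos\eta\delta\end{pmatrix}.
\end{equation}
The overall sign of $M$ is irrelevant. At fixed $\kappa$ and large $n$, we have $\eta=n[1+O(n^{-2})]$ and $z_q=n^{-1}[1+O(n^{-2})]$. A quarter-wave layer, with $\delta=\pi/(2n)$, therefore has
\begin{equation}\label{quarter}
M=\begin{pmatrix}O(n^{-2})&-n^{-1}+O(n^{-3})\\ n+O(n^{-1})&O(n^{-2})\end{pmatrix}.
\end{equation}
A substrate of index $n^2$ has $X_q=-in^{-2}[1+O(n^{-4})]$. Covering it with this layer gives $X_q\to-i$, that is, $W_q\to1$. This proves Eq.~\eqref{ARpair}.

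For the other constructions we need repeated limits. By Eq.~\eqref{local} and Vitali's theorem, a pointwise convergent sequence of attainable pairs converges uniformly on compact subsets of $\mathcal Q$. A diagonal argument then shows that its limit is attainable.

We call a pair of matrices of unit determinant, one for each polarization, \emph{allowed} if it maps attainable pairs to attainable pairs. The matrices of a single layer are allowed. Products and pointwise limits of allowed matrices are allowed, because fractional linear maps act continuously on the Riemann sphere. The pair $X_s=X_p=0$ is attainable, as the limit of substrates with $n\to\infty$. We use the notation
\begin{equation}
M_+(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad
M_-(\sigma)=\begin{pmatrix}1&0\\\sigma&1\end{pmatrix}.
\end{equation}

First, take two quarter-wave layers with indices $n$ and $tn$, where $t>0$. By Eq.~\eqref{quarter}, the product of their matrices tends to $-D(t)$ as $n\to\infty$, where $D(t)=\mathrm{diag}(t,1/t)$. Thus $D(t)$, acting on both polarizations, is allowed.

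Second, take one layer with $\delta=\pi/n+\sigma/n^2$, where $\sigma$ is any real number. Then $\eta\delta=\pi+\sigma/n+O(n^{-2})$ and $M\to-M_-(\sigma)$. Thus $M_-(\sigma)$, acting on both polarizations, is allowed.

Third, fix $n$ and $\alpha>0$, and take a layer with $\delta=\alpha/t^2$. As $t\to\infty$, the matrix $D(t)MD(1/t)$ tends to $M_+(-\alpha z_q\eta)$. Hence the pair
\begin{equation}\label{series}
s:\ M_+(-\alpha),\qquad p:\ M_+(-\alpha+\alpha\kappa^2/n^2)
\end{equation}
is allowed. Letting $n\to\infty$ gives $M_+(-\alpha)$ for both polarizations. The identities
\begin{equation}
\begin{split}
M_0&\equiv M_-(1)M_+(-1)M_-(1)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\\
M_+(\alpha)&=-M_0M_-(-\alpha)M_0
\end{split}
\end{equation}
show that a common shift of $X_s$ and $X_p$ of either sign is allowed. In particular, $X_s=X_p=X$ is attainable for every real constant $X$, as required for Eq.~\eqref{long}.

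Fourth, combine Eq.~\eqref{series} for $n=1$ with the common shift $M_+(\alpha)$. The result is the identity for $s$ and $M_+(\alpha\kappa^2)$ for $p$. We alternate this operation with $M_-$, as in the ladder realization of a square-root impedance in network theory \cite{Cauer}. For $\ell,\nu>0$, the Lie product formula gives the $p$ matrix
\begin{equation}
\begin{split}
&\lim_{j\to\infty}\Big[M_+\Big(\frac{\nu\ell\kappa^2}{j}\Big)M_-\Big(\frac{\ell}{\nu j}\Big)\Big]^j\\
&\qquad=\begin{pmatrix}\cosh\ell\kappa&\nu\kappa\sinh\ell\kappa\\(\nu\kappa)^{-1}\sinh\ell\kappa&\cosh\ell\kappa\end{pmatrix}.
\end{split}
\end{equation}
The corresponding $s$ matrix is $M_-(\ell/\nu)$. Applied to $X_s=X_p=0$, these matrices give $X_s=0$ and $X_p=\nu\kappa\tanh\ell\kappa$. Since $\mathrm{Re}\,\kappa>0$ in $\mathcal Q$, the limit $\ell\to\infty$ gives $X_p=\nu\kappa$. By Eq.~\eqref{rW}, this is the pair \eqref{ladderpair}.

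\end{document}
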